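\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Conv}{\operatorname{Conv}_{L^0}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the random KKM mapping principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By labeling the rational points of an ordinary simplex, we deduce the random Knaster--Kuratowski--Mazurkiewicz (KKM) mapping principle of Guo, Mu and Tu directly from the classical KKM lemma. The proof needs no random Brouwer theorem, random Sperner lemma or randomized Bolzano--Weierstrass theorem. It also shows that the Hausdorff assumption can be dropped and that the covering condition is needed only for convex combinations with constant rational coefficients.
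\end{abstract}

\noindent\textbf{Keywords:} random KKM mapping principle, topological $L^0$-module, $\sigma$-stability, stable compactness, measurable labeling

\smallskip
\noindent\textbf{MSC Classification:} 46H25, 47H10, 28B20

\tableofcontents

\section{Introduction}\label{sec.1}

The covering lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM1929} dates from 1929. Since Ky Fan \cite{Fan1961} carried it over to topological vector spaces in 1961, it has been a common source of fixed point theorems, minimax inequalities and equilibrium theorems. Guo, Mu and Tu \cite{GMT2026} recently proved an analogue of Fan's theorem for topological modules over the algebra $L^0$ of random variables. From this \emph{random KKM mapping principle} they derived, among other results, a random Tychonoff theorem and a conditional Nash equilibrium theorem. Our purpose is to give a short proof of their principle.

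Throughout, $(\Omega,\F,P)$ is a probability space and $\mathbb K$ is $\mathbb R$ or $\mathbb C$. We write $e_1,\dots,e_n$ for the standard basis of $\mathbb R^n$, and put
$$S=\operatorname{conv}\{e_1,\dots,e_n\},\qquad D=S\cap\mathbb Q^n,\qquad \supp q=\{i\mid q_i>0\}\quad(q\in D).$$

\subsection{Earlier approaches}\label{sec.1.1}

To our knowledge, the only proof of the principle so far is the one in \cite{GMT2026}. It rests on the random Brouwer theorem, for which Tu, Mu, Guo and Chen \cite{TMGC2026} gave a proof using $L^0$-simplicial subdivisions, a random Sperner lemma and the randomized Bolzano--Weierstrass theorem \cite{KS2001}. In \cite{GMT2026} the random Brouwer theorem is applied to a mapping built from random distance functions. A case analysis of the barycentric coordinates of the fixed point then gives a KKM lemma on the standard $L^0$-simplex, which is finally transported to the module.

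The closest antecedent of our argument is the use of measurable labels, introduced for Brouwer's theorem by Drapeau, Karliczek, Kupper and Streckfu\ss{} \cite{DKKS2013}. In \cite{TMGC2026} such labelings are represented by ordinary ones, so that the classical Sperner lemma applies. The rule of labeling a point by a covering set whose index lies in its support goes back to \cite{KKM1929}.

There are also general methods for passing from deterministic to random statements. One represents closed $\sigma$-stable sets of random vectors by random closed sets and uses measurable selection theory \cite{JKZ,LM}. Another uses logical transfer principles, which yield Brouwer-type theorems in \cite{AZ,CJ}. Our proof shares the pointwise viewpoint of the first method, but requires neither a representation theorem nor a transfer principle.

\subsection{The main contributions of this paper}\label{sec.1.2}

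We use two classical facts. One is the existence of a Peano curve, that is, a continuous mapping of $[0,1]$ onto $[0,1]^n$ (see \cite{Sagan1994}). The other is the deterministic KKM lemma.

\begin{proposition}[\cite{KKM1929}]\label{prop.KKM}
If $C_1,\dots,C_n\subseteq S$ are closed and $\operatorname{conv}\{e_i\mid i\in J\}\subseteq\bigcup_{i\in J}C_i$ for all nonempty $J\subseteq\{1,\dots,n\}$, then $C_1,\dots,C_n$ have a common point.
\end{proposition}

At first sight Proposition~\ref{prop.KKM} cannot be applied separately for each $\omega\in\Omega$. An element of an abstract $L^0$-module has no value at $\omega$, and the random covering condition involves uncountably many statements, each valid only up to a null set. Both obstacles disappear if we retain only a random label for each point of the countable set $D$. For \emph{every} $\omega$, the closures of the $n$ label classes then satisfy the hypothesis of Proposition~\ref{prop.KKM}. The first common point visited by a Peano curve depends measurably on $\omega$, and $\sigma$-stability shows that it gives the required element of the module.

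Choosing a least parameter is a standard way to obtain measurable selections (compare \cite[Chapter~I, Section~4]{Par1967}), and the selection we need is an elementary case of the theorem of Kuratowski and Ryll-Nardzewski \cite{KRN1965}. Our contribution is the reduction just described.

Section~\ref{sec.2} fixes the terminology and states the results, which are proved in Subsection~\ref{sec.3.1}. The passage from finite to arbitrary intersections uses a known property of stable compactness, which \cite{GMT2026} quotes from \cite{GMPTY2026}. We verify it in Subsection~\ref{sec.3.2}, so that the proof of the principle relies on no theorem of random functional analysis. Section~\ref{sec.4} returns to the random Brouwer theorem.

\section{Preliminaries and main results}\label{sec.2}

\subsection{Preliminaries}\label{sec.2.1}

The definitions below are those used in \cite{GMT2026}. For a separable metric space $M$, let $L^0(\F,M)$ consist of the $M$-valued random variables modulo a.s.\ equality, and let $L^0_{++}(\F)$ consist of the a.s.\ strictly positive real ones. Let $B_\F$ be the measure algebra of $(\Omega,\F,P)$. It is a complete Boolean algebra in which every join is the join of a countable subfamily. We write $I_a$ for the indicator of $a\in B_\F$, $(\xi=\eta)$ for the class of the event $\{\xi=\eta\}$, and $p(1)$ for the set of countable partitions of unity in $B_\F$, zero entries being allowed.

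\subsubsection{Topological $L^0$-modules and $\sigma$-stability}

An \emph{$L^0$-module} is a module $E$ over $L^0(\F,\mathbb K)$. As in \cite{GMT2026}, it is always assumed to be \emph{regular}: if $\{a_k\}\in p(1)$ and $I_{a_k}x=I_{a_k}y$ for all $k$, then $x=y$.

The topology $\T_c$ of \cite{FKV2009} on $L^0(\F,\mathbb K)$ or $L^0(\F,\mathbb R^n)$ has as a neighborhood base at $\xi$ the sets $\{\eta\mid |\eta-\xi|<r\text{ a.s.}\}$, $r\in L^0_{++}(\F)$, where $|\cdot|$ is the pointwise Euclidean norm. A \emph{topological $L^0$-module} is an $L^0$-module with a topology for which addition and scalar multiplication are jointly continuous, the scalars carrying $\T_c$.

The standard $L^0$-simplex is $\Delta_{n-1}=L^0(\F,S)$. It contains the points of $D$ as constants. For $g_1,\dots,g_n\in E$,
$$\Conv\{g_1,\dots,g_n\}=\Big\{\sum_{j=1}^n\lambda_jg_j\ \Big|\ \lambda\in\Delta_{n-1}\Big\}.$$

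\begin{definition}[\cite{Guo2010,GMPTY2026}]
A nonempty set $G\subseteq E$ is \emph{$\sigma$-stable} if, whenever $x_k\in G$ and $\{a_k\}\in p(1)$, some $x\in G$ satisfies $I_{a_k}x=I_{a_k}x_k$ for all $k$. This $x$ is the \emph{concatenation} $\sum_kI_{a_k}x_k$. For nonempty $G_k\subseteq G$, put $\sum_kI_{a_k}G_k=\{\sum_kI_{a_k}x_k\mid x_k\in G_k\}$. If $Z$ is a collection of points of $G$, or of nonempty subsets of $G$, then $\sigma(Z)$ is the collection of all concatenations of members of $Z$. A family $\mathcal E$ of $\sigma$-stable subsets of $G$ is \emph{$\sigma$-bistable} if $\sigma(\mathcal E)=\mathcal E$.
\end{definition}

Let $F$ be $\sigma$-stable, let $x\in E$, and let $b$ be the join of countably many disjoint elements $b_k\in B_\F$. Then
\begin{equation}\label{eq.paste}
I_{b_k}x\in I_{b_k}F\ \text{ for all }k\quad\Longrightarrow\quad I_bx\in I_bF.
\end{equation}
Indeed, take $y_k\in F$ with $I_{b_k}y_k=I_{b_k}x$ and concatenate them, using any element of $F$ on $b^c$. The result $y\in F$ satisfies $I_by=I_bx$ by regularity.

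\subsubsection{Stable compactness}

\begin{definition}[\cite{GMPTY2026}]\label{defn.compact}
Let $X$ be a $\sigma$-stable set whose topology has a $\sigma$-bistable base. Then $X$ is \emph{stably compact} if for each $\sigma$-bistable open cover $\mathcal U$ of $X$ there are $\{a_k\}\in p(1)$ and nonempty finite families $\mathcal U_k\subseteq\mathcal U$ such that the sets $\sum_kI_{a_k}H_k$ with $H_k\in\sigma(\mathcal U_k)$ cover $X$. Subsets of a topological $L^0$-module are given the relative topology.
\end{definition}

\begin{proposition}[{\cite[Theorem~2.33 and Remark~2.34]{GMPTY2026}}]\label{prop.compact}
In a stably compact space $X$, any family $\mathcal C$ of $\sigma$-stable closed sets with the finite intersection property has a common point.
\end{proposition}

\subsection{The random KKM mapping principle}\label{sec.2.2}

\begin{definition}[\cite{GMT2026}]
Let $G\subseteq E$ be $\sigma$-stable and let $T:G\to2^E\setminus\{\emptyset\}$. Then $T$ is a \emph{random KKM mapping} if $T(G):=\bigcup_{g\in G}T(g)$ is $\sigma$-stable and
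\begin{gather}
T\Big(\sum_kI_{a_k}x_k\Big)=\sum_kI_{a_k}T(x_k)\qquad(x_k\in G,\ \{a_k\}\in p(1)),\label{eq.stable}\\
\Conv\{g_1,\dots,g_n\}\subseteq\bigcup\{T(g)\mid g\in\sigma\{g_1,\dots,g_n\}\}\qquad(n\geq1,\ g_1,\dots,g_n\in G).\label{eq.cover}
\end{gather}
\end{definition}

The next statement is the main theorem of \cite{GMT2026} (Theorem~2.23 there), with the Hausdorff assumption removed.

\begin{theorem}[The random KKM mapping principle]\label{thm.main}
Let $(E,\T)$ be a topological $L^0$-module, $G\subseteq E$ a $\sigma$-stable set and $T:G\to2^E\setminus\{\emptyset\}$ a random KKM mapping whose values are $\sigma$-stable and relatively closed in $T(G)$. Then every finite subfamily of $\{T(g)\mid g\in G\}$ has a common point. If in addition some value $T(g_0)$ is stably compact, then $\bigcap_{g\in G}T(g)\neq\emptyset$.
\end{theorem}

We obtain it from the following statement, whose hypothesis concerns only countably many points.

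\begin{theorem}\label{thm.rational}
Let $(E,\T)$ be a topological $L^0$-module, let $g_1,\dots,g_n\in E$, and let $F_1,\dots,F_n\subseteq E$ be $\sigma$-stable. Put $\varphi(\lambda)=\sum_{j=1}^n\lambda_jg_j$ for $\lambda\in\Delta_{n-1}$. Suppose that for each $q\in D$ there are $\{a_k\}\in p(1)$ and indices $i_k\in\supp q$ such that
\begin{equation}\label{eq.rational}
I_{a_k}\varphi(q)\in I_{a_k}F_{i_k}\quad\text{for all }k.
\end{equation}
Then there is $\lambda\in\Delta_{n-1}$ such that $\varphi(\lambda)$ lies in the closure of every $F_i$.
\end{theorem}

The random KKM lemma \cite[Theorem~2.20]{GMT2026} is now a special case and is no longer an intermediate step.

\begin{corollary}\label{coro.simplex}
Let $F_1,\dots,F_n$ be $\sigma$-stable $\T_c$-closed subsets of $\Delta_{n-1}$ such that
$$\Conv\{e_i\mid i\in J\}\subseteq\bigcup\sigma\{F_i\mid i\in J\}$$
for all nonempty $J\subseteq\{1,\dots,n\}$. Then $\bigcap_{i=1}^nF_i$ is nonempty and stably compact.
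\end{corollary}

\section{Proofs}\label{sec.3}

\subsection{Proofs of the results in Subsection~\ref{sec.2.2}}\label{sec.3.1}

\begin{proof}[Proof of Theorem~\ref{thm.rational}]
\textbf{Step 1: labeling.} For each $q\in D$, represent the partition in \eqref{eq.rational} by a measurable partition $\{A_k\}$ of $\Omega$, and define $\ell_q:\Omega\to\supp q$ by $\ell_q=i_k$ on $A_k$. By \eqref{eq.paste},
\begin{equation}\label{eq.label}
I_{(\ell_q=i)}\varphi(q)\in I_{(\ell_q=i)}F_i\qquad(q\in D,\ 1\leq i\leq n).
\end{equation}
For $\omega\in\Omega$, let $C_i(\omega)$ be the closure in $S$ of $\{q\in D\mid\ell_q(\omega)=i\}$. Note that $e_i\in C_i(\omega)$. Each rational point of a face $\operatorname{conv}\{e_i\mid i\in J\}$ has its label in $J$, and such points are dense in the face. Hence the closed set $\bigcup_{i\in J}C_i(\omega)$ contains the face. Proposition~\ref{prop.KKM} gives $\bigcap_iC_i(\omega)\neq\emptyset$ for every $\omega$.

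\medskip
\noindent\textbf{Step 2: a measurable common point.} Fix a continuous surjection $\gamma:[0,1]\to[0,1]^n$ and put
$$\rho(\omega,s)=\max_{1\leq i\leq n}\dist(\gamma(s),C_i(\omega)).$$
This function is continuous in $s$. It is measurable in $\omega$, because $\{\omega\mid\dist(t,C_i(\omega))<\varepsilon\}$ is the union of the sets $\{\ell_q=i\}$ over all $q\in D$ with $|q-t|<\varepsilon$. By Step~1, $\rho(\omega,\cdot)$ has a least zero $\tau(\omega)$. For $u\in[0,1]$, continuity and the compactness of $[0,u]$ give
$$\tau(\omega)\leq u\iff\inf_{s\in[0,u]\cap\mathbb Q}\rho(\omega,s)=0.$$
Thus $\tau$ is measurable. So is $\lambda:=\gamma\circ\tau$, and $\lambda(\omega)\in\bigcap_iC_i(\omega)\subseteq S$ for every $\omega$. We also write $\lambda$ for its class in $\Delta_{n-1}$.

\medskip
\noindent\textbf{Step 3: concatenation.} Fix $i$ and a neighborhood $U$ of $\varphi(\lambda)$. Since the module operations are continuous, there is a measurable $r:\Omega\to(0,\infty)$ such that $\varphi(\mu)\in U$ whenever $\mu\in\Delta_{n-1}$ and $|\mu-\lambda|<r$ a.s. Enumerate $D$, and let $\mu(\omega)$ be the first $q\in D$ with
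$$\ell_q(\omega)=i\quad\text{and}\quad|q-\lambda(\omega)|<r(\omega).$$
Such a $q$ exists because $\lambda(\omega)\in C_i(\omega)$. The mapping $\mu$ is measurable, and $\varphi(\mu)\in U$. The classes $b_q=(\mu=q)$, $q\in D$, form a partition of unity with $b_q\leq(\ell_q=i)$, so \eqref{eq.label} yields
$$I_{b_q}\varphi(\mu)=I_{b_q}\varphi(q)\in I_{b_q}F_i\qquad(q\in D).$$
By \eqref{eq.paste}, $\varphi(\mu)\in F_i$. Thus every neighborhood of $\varphi(\lambda)$ meets $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $g_1,\dots,g_n\in G$ and put $F_i=T(g_i)$. Given $q\in D$, apply \eqref{eq.cover} to $\{g_i\mid i\in\supp q\}$ and then use \eqref{eq.stable}. This gives $\{a_k\}\in p(1)$ and $i_k\in\supp q$ with
$$\sum_{j=1}^nq_jg_j\in T\Big(\sum_kI_{a_k}g_{i_k}\Big)=\sum_kI_{a_k}F_{i_k},$$
so \eqref{eq.rational} holds. By Theorem~\ref{thm.rational}, some $x\in\Conv\{g_1,\dots,g_n\}$ lies in the closure of every $T(g_i)$. By \eqref{eq.cover}, $x\in T(G)$. Since each $T(g_i)$ is closed in $T(G)$, we obtain $x\in\bigcap_{i=1}^nT(g_i)$.

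It follows that the sets $T(g)\cap T(g_0)$, $g\in G$, are $\sigma$-stable closed subsets of $T(g_0)$ with the finite intersection property. If $T(g_0)$ is stably compact, they have a common point by Proposition~\ref{prop.compact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro.simplex}]
Apply Theorem~\ref{thm.rational} in $(L^0(\F,\mathbb R^n),\T_c)$ with $g_i=e_i$. The hypothesis for $J=\supp q$ gives \eqref{eq.rational}, so $\bigcap_iF_i\neq\emptyset$. The last clause is unrelated to the covering condition and is not used for Theorem~\ref{thm.main}. As in \cite{GMT2026}, it follows from the known fact that $\Delta_{n-1}$, and hence each of its $\sigma$-stable closed subsets, is stably compact (\cite[Remark~4.4]{TMGC2026} and \cite[Theorem~2.50]{GMPTY2026}).
\end{proof}

\subsection{Proof of Proposition~\ref{prop.compact}}\label{sec.3.2}

This result is due to Guo, Mu, Pasqualetto, Tu and Yang \cite{GMPTY2026}. For completeness we derive it from Definition~\ref{defn.compact} by the usual exhaustion method.

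Let $Z$ be a $\sigma$-stable set or a nonempty $\sigma$-bistable family. Call $u:Z\to B_\F$ \emph{local} if $I_az=I_az'$ implies $a\wedge u(z)=a\wedge u(z')$. A local mapping attains its supremum $s$. To see this, write $s=\bigvee_ku(z_k)$ and choose $\{a_k\}\in p(1)$ with $a_k\wedge s\leq u(z_k)$; then $u(\sum_kI_{a_k}z_k)=s$. Taking complements shows that it also attains its infimum.

\begin{proof}[Proof of Proposition~\ref{prop.compact}]
Let $\mathcal B$ be a $\sigma$-bistable base of $X$, and let $\mathcal B_x=\{U\in\mathcal B\mid x\in U\}$, which is again $\sigma$-bistable. For $U\in\mathcal B$, $F\in\mathcal C$ and $x\in X$, put
$$w(U,F)=\bigvee\{a\mid I_aU\cap I_aF\neq\emptyset\},\qquad m(U)=\bigwedge_{F\in\mathcal C}w(U,F),\qquad c(x)=\bigwedge_{U\in\mathcal B_x}m(U).$$
If $w(U,F)=1$, then concatenating countably many witnesses in $U$ and in $F$ shows that $U\cap F\neq\emptyset$. As the members of $\mathcal C$ are closed, it suffices to find $x$ with $c(x)=1$.

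The element $a\wedge w(U,F)$ is the join of all $b\leq a$ with $I_bU\cap I_bF\neq\emptyset$, so it depends on $U$ only through $I_aU$. Hence $m$ is local. The mapping $c$ is local too. Indeed, if $I_ax=I_ay$, $U\in\mathcal B_x$ and $V\in\mathcal B_y$, then $W=I_aU+I_{a^c}V\in\mathcal B_y$ and $a\wedge c(y)\leq a\wedge m(W)\leq m(U)$. Thus $a\wedge c(y)\leq c(x)$, and we may interchange $x$ and $y$. Therefore $c$ has a greatest value $s$, and we must show that $s=1$.

The family $\mathcal U=\{U\in\mathcal B\mid m(U)\leq s\}$ is $\sigma$-bistable because $m$ is local. It covers $X$ because the infimum defining $c(x)$ is attained. Take $\{a_k\}$ and $\mathcal U_k$ as in Definition~\ref{defn.compact}, and fix $k$. Choose any $F_U\in\mathcal C$ for each $U\in\mathcal U_k$. These finitely many sets have a common point $y$, and $I_{a_k}y\in I_{a_k}H$ for some $H\in\sigma(\mathcal U_k)$. Hence
$$a_k\leq\bigvee_{U\in\mathcal U_k}w(U,F_U).$$
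Take the infimum over each $F_U$ in turn, using the law $\bigwedge_j(b\vee b_j)=b\vee\bigwedge_jb_j$. This gives $a_k\leq\bigvee_{U\in\mathcal U_k}m(U)\leq s$. Since $k$ was arbitrary, $s=1$.
\end{proof}

\section{Concluding remark}\label{sec.4}

In \cite{GMT2026} the random Brouwer theorem is the starting point, and it is recovered at the end from consequences of the KKM principle. Since our proof does not use it, it may be treated as a consequence alone. On the simplex, the original deduction of \cite{KKM1929} carries over as follows.

Let $f:\Delta_{n-1}\to\Delta_{n-1}$ be $\T_c$-continuous and commute with concatenations. Each set $F_i=\{x\in\Delta_{n-1}\mid f(x)_i\leq x_i\}$ contains $e_i$ and is closed and $\sigma$-stable. For $q\in D$ we have $\sum_{i\in\supp q}f(q)_i\leq1=\sum_{i\in\supp q}q_i$. So there is a partition of unity $\{a_i\mid i\in\supp q\}$ with $f(q)_i\leq q_i$ on $a_i$. Then $I_{a_i}q+I_{a_i^c}e_i\in F_i$, which gives \eqref{eq.rational} with $g_i=e_i$. Theorem~\ref{thm.rational} yields $x\in\Delta_{n-1}$ with $f(x)_i\leq x_i$ for all $i$. Both sides sum to $1$, and therefore $f(x)=x$.

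\begin{thebibliography}{99}

\bibitem{AZ} A. Avil\'es, J. M. Zapata, Boolean-valued models as a foundation for locally $L^0$-convex analysis and conditional set theory, arXiv:1709.07185.

\bibitem{CJ} M. Carl, A. Jamneshan, A transfer principle for second-order arithmetic, and applications, arXiv:1804.01573.

\bibitem{DKKS2013} S. Drapeau, M. Karliczek, M. Kupper, M. Streckfu\ss, Brouwer fixed point theorem in $(L^0)^d$, Fixed Point Theory Appl. 2013, Article 301; arXiv:1305.2890.

\bibitem{Fan1961} K. Fan, A generalization of Tychonoff's fixed point theorem, Math. Ann. 142 (1961), 305--310.

\bibitem{FKV2009} D. Filipovi\'c, M. Kupper, N. Vogelpoth, Separation and duality in locally $L^0$-convex modules, J. Funct. Anal. 256 (2009), 3996--4029.

\bibitem{Guo2010} T. Guo, Relations between some basic results derived from two kinds of topologies for a random locally convex module, J. Funct. Anal. 258 (2010), 3024--3047.

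\bibitem{GMPTY2026} T. Guo, X. Mu, E. Pasqualetto, Q. Tu, G. Yang, Stable topology and stable compactness, arXiv:2610.22185. Statement numbers are as quoted in \cite{GMT2026}.

\bibitem{GMT2026} T. Guo, X. Mu, Q. Tu, The random KKM mapping principle and its applications, arXiv:2611.18408.

\bibitem{JKZ} A. Jamneshan, M. Kupper, J. M. Zapata, Parameter-dependent stochastic optimal control in finite discrete time, arXiv:1705.02374.

\bibitem{KS2001} Yu. Kabanov, C. Stricker, A teachers' note on no-arbitrage criteria, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. 1755, Springer, 2001, 149--152.

\bibitem{KKM1929} B. Knaster, C. Kuratowski, S. Mazurkiewicz, Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe, Fund. Math. 14 (1929), 132--137.

\bibitem{KRN1965} K. Kuratowski, C. Ryll-Nardzewski, A general theorem on selectors, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 13 (1965), 397--403.

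\bibitem{LM} E. Lepinette, I. Molchanov, Conditional cores and conditional convex hulls of random sets, arXiv:1711.10303.

\bibitem{Par1967} K. R. Parthasarathy, Probability Measures on Metric Spaces, Academic Press, New York, 1967.

\bibitem{Sagan1994} H. Sagan, Space-Filling Curves, Springer, New York, 1994.

\bibitem{TMGC2026} Q. Tu, X. Mu, T. Guo, G. Chen, A new complete proof of the random Brouwer fixed point theorem and its implied consequences of unification, arXiv:2507.08521.

\end{thebibliography}

\end{document}
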